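\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, array}
\usepackage{hyperref}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\II}{{\mathrm{II}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\GTGr}{G_2Gr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The rationality criterion for Mukai varieties]{A short proof of the rationality criterion\\ for Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

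\begin{document}

\begin{abstract}
Kuznetsov and Prokhorov proved that over a field of characteristic zero a Mukai variety of genus $7$, $8$, $9$, or~$10$ and dimension at least~$4$ is rational once it has a rational point, apart from fourfolds of genus~$9$, for which they proved unirationality. We give a short proof of this theorem which uses no Sarkisov links. We reduce to the lowest dimension, and then show that the projection from the tangent space at any point is birational, using one affine chart and the vanishing order of a Jacobian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be a field of characteristic zero. By a {\sf Mukai variety} of dimension~$n \ge 3$ and {\sf genus}~$g \ge 6$ we mean a smooth, projective, geometrically connected $\kk$-variety~$X$ such that
\begin{equation*}
\Pic(X_\bkk) = \ZZ H, \qquad -K_X = (n-2)H, \qquad H^n = 2g-2,
\end{equation*}
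with $H$ ample. Throughout the paper $g \in \{7,8,9,10\}$. Each of these values has its own homogeneous variety $\bX \subset \PP(W)$:
\begin{equation*}
\begin{array}{|c|r|c|l|}
\hline
g & \multicolumn{1}{c|}{\bX \subset \PP(W)} & \dim(\bX) & \\
\hline
7 & \OGr_+(5,10) \subset \PP^{15} & 10 & \text{spinor variety} \\
\hline
8 & \Gr(2,6) \subset \PP^{14} & 8 & \text{Grassmannian} \\
\hline
9 & \LGr(3,6) \subset \PP^{13} & 6 & \text{Lagrangian Grassmannian} \\
\hline
10 & \GTGr(2,7) \subset \PP^{13} & 5 & \text{adjoint variety of $\mathrm{G}_2$} \\
\hline
\end{array}
\end{equation*}

\begin{theorem}[{\cite{Mukai}, \cite[Theorem~1.1]{BKM}}]
\label{theorem:mukai}
For a Mukai variety~$X$ of genus~$g$, the linear system~$|H|$ embeds $X_\bkk$ in~$\PP^{n+g-2}$ as a transverse linear section of~$\bX$.
\end{theorem}

We give a new proof of the following result of Kuznetsov and Prokhorov.

\begin{theorem}[{\cite[Theorem~1.2]{KP}}]
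\label{theorem:main}
Let $X$ be a Mukai variety over~$\kk$ of genus $g \in \{7,8,9,10\}$ and dimension $n \ge 4$. Consider the conditions
\begin{enumerate}
\item[(i)] $X$ is $\kk$-rational;
\item[(ii)] $X$ is $\kk$-unirational;
\item[(iii)] $X(\kk) \ne \varnothing$.
\end{enumerate}
Then \textup{(ii)} is equivalent to~\textup{(iii)}, and for $(g,n) \ne (9,4)$ all three are equivalent.
\end{theorem}

Since $\kk$ is infinite, (i)~$\Rightarrow$~(ii)~$\Rightarrow$~(iii). The converse statements are Theorem~\ref{theorem:7-8-10} for $g \in \{7,8,10\}$ and Theorem~\ref{theorem:9} for $g = 9$.

The proof in~\cite{KP} constructs a Sarkisov link, consisting of the blowup of a point, an antiflip, and an extremal contraction, for each of the four varieties~$\bX$. It then restricts the link to~$X$, controlling the result by Hilbert schemes of lines. To conclude, it quotes the rationality of forms of the quintic del Pezzo fourfold and the unirationality of intersections of two quadrics.

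We argue as follows. Passing to the generic member of a pencil of hyperplane sections through a $\kk$-point~$x$ leaves only the lowest dimension to consider. In suitable coordinates on an open cell of~$\bX$, the fibers of the projection of~$X$ from its tangent space at~$x$ are given by linear equations. If they had positive dimension, $X$ would be covered either by conics through~$x$, or by lines meeting a subset of codimension at least~$2$. On a fourfold of index~$2$ both are excluded by the degree of a Jacobian, so the projection is birational (Theorem~\ref{theorem:projection}). Its image is read off from the same coordinates, and we prove its rationality or unirationality directly. Besides Theorem~\ref{theorem:mukai}, on which~\cite{KP} also rests, only textbook facts are used.

\medskip

Let us indicate what is borrowed. The projection itself is the map that the links of~\cite{KP} factorize, so the statement of Theorem~\ref{theorem:projection} is implicit there; our contribution is the proof. The dimension bound in Lemma~\ref{lemma:prime}, the use of Nishimura's lemma, and the coordinates and the quadrics in genus~$9$ also appear in~\cite[\S3.2, \S4]{KP}. Tangential projections of complex Mukai fourfolds from a \emph{general} point were studied by Hoff and Truong~\cite{HT}, and for a general fourfold of genus~$7$ birationality at a general point follows from the work of Ciliberto, Mella, and Russo~\cite{CMR}. Lemma~\ref{lemma:jacobian} is a form of the standard estimates for free rational curves~\cite[II.3]{Kollar}. The passage to a generic hyperplane section is a classical device, and so is the construction of Lemma~\ref{lemma:two-quadrics}, cf.~\cite{CTSSD}.

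The links of~\cite{KP} carry finer information, which is applied there to cylinders and to threefolds. We do not address these applications.

\section{Projection from a tangent space}
\label{section:projection}

We state the birationality result in~\S\ref{subsection:statement}, introduce coordinates on~$\bX$ in~\S\ref{subsection:coordinates}, and give the proof in~\S\ref{subsection:proof}.

\subsection{The statement}
\label{subsection:statement}

Let $X$ be a Mukai variety over~$\kk$ and $x \in X(\kk)$. The class~$H$ is Galois-invariant and $X$ has a $\kk$-point, so $H$ comes from a line bundle on~$X$. This gives a $\kk$-structure on the vector space $\Lambda := H^0(X_\bkk,H)^\vee$. By Theorem~\ref{theorem:mukai} we may regard $\Lambda$ as a subspace of~$W$, with
\begin{equation*}
X_\bkk = \bX \cap \PP(\Lambda).
\end{equation*}
No $\kk$-structure on $\bX$ or~$W$ is assumed.

Let $e \in \Lambda$ be a $\kk$-rational vector representing~$x$, and let $T \subset W$ be the tangent space at~$e$ to the cone over~$\bX$. Transversality means that $\Lambda + T = W$, and $\Lambda \cap T$ is the tangent space to the cone over~$X_\bkk$. Therefore the space
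\begin{equation*}
N := W/T = \Lambda/(\Lambda \cap T),
\end{equation*}
of dimension $g-2$, inherits a $\kk$-structure from~$\Lambda$, and the {\sf tangential projection}
\begin{equation*}
\pi \colon X \dashrightarrow \PP(N) = \PP^{g-3}
\end{equation*}
is defined over~$\kk$. Let $Y \subset \PP^{g-3}_\kk$ be the closure of its image; it is geometrically integral. As $X_\bkk$ spans~$\PP(\Lambda)$, no nonzero linear form on~$N$ vanishes identically on~$X_\bkk$.

\begin{theorem}
\label{theorem:projection}
If $n = 4$ or $g = 9$, the map $\pi \colon X \dashrightarrow Y$ is birational.
\end{theorem}

Birationality can be checked over~$\bkk$, so for the rest of this section $\kk = \bkk$.

\subsection{Coordinates}
\label{subsection:coordinates}

We write $\Hess(y)$ for the Hessian of a binary cubic form~$y$. Up to a scalar, it is the only $\mathrm{SL}_2$-equivariant quadratic map from binary cubics to binary quadrics. Its three coefficients are linearly independent quadrics which cut out the twisted cubic of perfect cubes in~$\PP^3$.

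\begin{lemma}
\label{lemma:chart}
There are vector spaces $A$, $B$ and a polynomial map
\begin{equation}
\label{eq:chart}
\varphi \colon A \times B \longrightarrow W,
\qquad
\varphi(y,u) = a(y) + b(y,u) + c(u)\,e,
\end{equation}
where $b$ is linear in~$u$ and takes values in~$T$, $c$ is a quadratic form, and in suitable coordinates on~$N$ the class of~$a(y)$ is as follows:
\begin{equation}
\label{eq:table}
\begin{array}{|c|l|c|l|}
\hline
g & \multicolumn{1}{c|}{A} & \dim(B) & a(y) \bmod T \\
\hline
7 & \kk^4 & 6 & (1,\, y) \\
\hline
8 & \text{$2 \times 2$ matrices} & 4 & (1,\, y,\, \det y) \\
\hline
9 & \text{symmetric $3 \times 3$ matrices} & 0 & (1,\, y) \\
\hline
10 & \text{binary cubics} & 1 & (1,\, y,\, \Hess(y)) \\
\hline
\end{array}
\end{equation}
If $t$ denotes the first coordinate on~$N$, then $\varphi$ induces an isomorphism of $A \times B$ onto $\bX \cap \{t \ne 0\}$.
\end{lemma}

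\begin{proof}
By homogeneity we are free to choose the point $x \in \bX$. In each case we write down the usual parameterization of an open cell.

\emph{Genus $7$.} Here $W = \kk \oplus \wedge^2V \oplus \wedge^4V$ with $\dim(V) = 5$, and $\bX$ is the closure of the set of spinors $\exp(\omega)$, $\omega \in \wedge^2V$. Write $V = A \oplus \kk v$, and let $e$ span~$\wedge^4A$. Applying $\mathfrak{so}_{10} = \wedge^2V \oplus \mathfrak{gl}(V) \oplus \wedge^2V^\vee$ to~$e$ gives $T = \wedge^4V \oplus \wedge^2A$. For $y \in A$ and $u \in B := \wedge^2A$ set
\begin{equation*}
\varphi(y,u) = \exp(y \wedge v + u) = (1 + y \wedge v) + (u + u \wedge y \wedge v) + \tfrac12\, u \wedge u.
\end{equation*}

\emph{Genus $8$.} Here $W = \wedge^2V$, where $V$ has a basis $v_1,\dots,v_6$. For $e = v_5 \wedge v_6$ we have $T = V \wedge \langle v_5,v_6 \rangle$. For $y_1,y_2 \in \langle v_3,v_4 \rangle$ and $u_1,u_2 \in \langle v_5,v_6 \rangle$ set
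\begin{equation*}
\varphi(y,u) = (v_1 + y_1 + u_1) \wedge (v_2 + y_2 + u_2).
\end{equation*}
The parts of degree $0$, $1$, $2$ in~$u$ are the three terms of~\eqref{eq:chart}.

\emph{Genus $9$.} For a symmetric $3 \times 3$ matrix~$y$, the row space of $(I \mid y)$ is Lagrangian and has Pl\"ucker coordinates
\begin{equation}
\label{eq:chart-9}
\varphi(y) = a(y) = (1,\, y,\, \adj y,\, \det y).
\end{equation}
Let $e = (0,0,0,1)$. The row spaces of $(y' \mid I)$ form a neighborhood of~$x$ and have coordinates $(\det y', \adj y', y', 1)$, so $T = \{(0,0,*,*)\}$.

\emph{Genus $10$.} Here $W = \fg$ is the Lie algebra of~$\mathrm{G}_2$ and $e$ is a highest root vector. Complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\fg_i$, $-2 \le i \le 2$, be the eigenspaces of~$\ad h$. Then
\begin{equation*}
\fg_{-2} = \kk f, \qquad \fg_0 = \kk h \oplus \mathfrak{sl}_2, \qquad \fg_2 = \kk e,
\end{equation*}
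and the summand $\mathfrak{sl}_2 \subset \fg_0$ acts on each of $\fg_{\pm 1}$ as on binary cubics. We have
\begin{equation*}
T = [\fg,e] = \kk h \oplus \fg_1 \oplus \fg_2,
\qquad
N = \fg_{-2} \oplus \fg_{-1} \oplus P,
\quad\text{where } P := \fg_0/\kk h.
\end{equation*}
For $y \in A := \fg_1$ and $u \in \kk$ set
\begin{equation*}
\varphi(y,u) = \exp(\ad y)\exp(u \ad e)f = \exp(\ad y)f + u(h - y) - u^2e.
\end{equation*}
Modulo~$T$ this equals $f + [y,f] + \frac12[y,[y,f]]$, and $y \mapsto [y,f]$ is an isomorphism $\fg_1 \to \fg_{-1}$.

In all four cases $t \circ \varphi = 1$, and $y$ and~$u$ are recovered from $\varphi(y,u)$ by polynomial formulas. So $\varphi$ is a closed embedding into $\bX \cap \{t \ne 0\}$, and it is onto because $\dim(A \times B) = \dim(\bX)$. Finally, in genus~$10$ the equivariant quadratic map $\fg_1 \to P$, $y \mapsto [y,[y,f]]$, is nonzero because $\bX$ spans~$\PP(W)$. Hence it is a nonzero multiple of the Hessian.
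\end{proof}

\subsection{The proof}
\label{subsection:proof}

We need one consequence of the equality $\Pic(X) = \ZZ H$ and one consequence of the formula for~$K_X$.

\begin{lemma}
\label{lemma:prime}
Every hyperplane section of $X \subset \PP(\Lambda)$ is a prime divisor. Moreover, $\dim(X \cap \PP(T)) \le n - 2$.
\end{lemma}

\begin{proof}
The ample generator of $\Pic(X)$ is not a sum of two nonzero effective classes. This proves the first claim. The second follows, because $\dim(N) \ge 2$ and so $X \cap \PP(T)$ lies in two different hyperplane sections.
\end{proof}

\begin{lemma}
\label{lemma:jacobian}
Let $n = 4$, let $Z \subset X$ be closed, and let $d \ge 1$. Suppose that the morphisms $\gamma \colon \PP^1 \to X$ with $\deg(\gamma^*H) = d$ and $\gamma(\infty) \in Z$ cover a dense subset of~$X$. Then $\dim(Z) \ge 5 - 2d$.
\end{lemma}

\begin{proof}
These morphisms form a scheme of finite type, so there is a family $\Gamma \colon S \times \PP^1 \to X$ of them, with $S$ smooth and irreducible and $\Gamma$ dominant. Let $\gamma$ be the member corresponding to a general point $p \in S$. The differential of~$\Gamma$ sends tangent vectors of~$S$ at~$p$ to sections of~$\gamma^*T_X$. By generic smoothness there are three such sections $\xi_1,\xi_2,\xi_3$ for which the Jacobian
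\begin{equation*}
J = \xi_1 \wedge \xi_2 \wedge \xi_3 \wedge d\gamma
\in H^0(\PP^1, K_{\PP^1} - \gamma^*K_X) = H^0(\PP^1,\mathcal{O}(2d-2))
\end{equation*}
is nonzero. Since $\Gamma(S \times \{\infty\}) \subset Z$, the vectors $\xi_i(\infty)$ span a space of dimension at most~$\dim(Z)$. Thus $J$ vanishes at~$\infty$ to order at least $3 - \dim(Z)$, and therefore $3 - \dim(Z) \le 2d - 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:projection}}]
Since $e \in \Lambda$, Lemma~\ref{lemma:chart} identifies the dense open subset $X \cap \{t \ne 0\}$ of~$X$ with
\begin{equation}
\label{eq:open}
X^\circ = \{ (y,u) \in A \times B \mid a(y) + b(y,u) \in \Lambda \}.
\end{equation}
By~\eqref{eq:table} the fibers of $\pi$ on~$X^\circ$ are the fibers of $(y,u) \mapsto y$, and by~\eqref{eq:open} these are affine subspaces of~$B$. As the characteristic is zero, it is enough to show that the fiber through a general point of~$X^\circ$ has dimension~$0$. For $g = 9$ this holds because $B = 0$.

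Let $n = 4$ and assume the contrary. Then a general point of~$X^\circ$ lies on an affine line $\{(y,u + su') \mid s \in \kk\} \subset X^\circ$. By~\eqref{eq:chart},
\begin{equation*}
\varphi(y,u + su') = w_0 + s\,w_1 + s^2c(u')\,e,
\qquad\text{with } w_0 \notin T,\ w_1 \in T.
\end{equation*}
This formula defines a nonconstant morphism $\gamma \colon \PP^1 \to X$. If $c(u') \ne 0$, it has degree~$2$ and $\gamma(\infty) = x$. If $c(u') = 0$, it has degree~$1$ and $\gamma(\infty) = [w_1] \in X \cap \PP(T)$. Curves of one of these two kinds cover a dense subset of~$X$. Lemma~\ref{lemma:jacobian} gives $\dim(\{x\}) \ge 1$ in the first case, which is absurd, and $\dim(X \cap \PP(T)) \ge 3$ in the second, which contradicts Lemma~\ref{lemma:prime}.
\end{proof}

\section{Rationality in genus 7, 8, and 10}

From now on $\kk$ is again any field of characteristic zero.

\subsection{Two reductions}

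The first one lowers the dimension at the cost of enlarging the field.

\begin{lemma}
\label{lemma:pencil}
Let $X$ be a Mukai variety over~$\kk$ of dimension $n \ge 5$ with a $\kk$-point~$x$. There is a Mukai variety $X'$ over the rational function field~$\kk(s)$, of the same genus and of dimension~$n-1$, which has a $\kk(s)$-point and whose function field is~$\kk(X)$. In particular, if $X'$ is $\kk(s)$-rational then $X$ is $\kk$-rational.
\end{lemma}

\begin{proof}
A general hyperplane section through~$x$ is smooth away from~$x$ by Bertini's theorem, and it is smooth at~$x$ since the hyperplane is not tangent there. As $\kk$ is infinite, we can find a pencil of hyperplane sections through~$x$ which is defined over~$\kk$ and has a smooth member. Its generic member~$X'$ is smooth over~$\kk(s)$, contains~$x$, and has function field~$\kk(X)$. By the Lefschetz theorem and adjunction it is a Mukai variety of the same genus.
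\end{proof}

The second one allows us to ignore singularities of birational models. It relies on Nishimura's lemma~\cite{Nishimura}: if a $\kk$-variety with a smooth $\kk$-point has a rational map to a proper $\kk$-scheme, then this scheme has a $\kk$-point.

\begin{lemma}
\label{lemma:point}
Let $X$ be a smooth variety with a $\kk$-point, birational over~$\kk$ to a geometrically integral complete intersection of quadrics $Y = \{Q_1 = \dots = Q_m = 0\}$, $m \ge 1$. Then $Y$ has a $\kk$-point outside the common kernel of the forms~$Q_i$. If $m = 1$, then $X$ is $\kk$-rational.
\end{lemma}

\begin{proof}
The common kernel~$R$ is defined over~$\kk$, and $Y$ is a cone with (possibly empty) vertex~$\PP(R)$ over a projective $\kk$-scheme~$Y'$. Since $Y$ is singular along the vertex, $Y \ne \PP(R)$. We obtain a rational map $X \dashrightarrow Y'$, hence a $\kk$-point of~$Y'$, which lifts to $Y \setminus \PP(R)$. For $m = 1$ this is a smooth point of the quadric~$Y$, and the projection from it is birational onto a projective space.
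\end{proof}

\subsection{A distinguished plane in genus 10}

In genus~$10$ we will project once more, from the subspace $P = \fg_0/\bkk h$ of~$N$ that appeared in the proof of Lemma~\ref{lemma:chart}. For this we need the following fact.

\begin{lemma}
\label{lemma:plane}
If $g = 10$ and $n = 4$, the subspace $P \subset N$ is defined over~$\kk$.
\end{lemma}

\begin{proof}
Let $T_xX = (\Lambda \cap T)/\bkk e$, and let $\II \colon T_xX \to N$ be the second fundamental form: for an arc $e + s\gamma_1 + s^2\gamma_2 + \dots$ on the cone over~$X_\bkk$, it sends the class of~$\gamma_1$ to the class of~$\gamma_2$. This quadratic map is defined over~$\kk$. So the Galois invariance of~$P$, and hence the lemma, follows from this description:
\begin{quote}
$P$ is the only $3$-dimensional subspace of~$N$ which contains $\II(D)$ for some $3$-dimensional subspace $D \subset T_xX$.
\end{quote}

To prove it, note that $\II$ is the restriction of the second fundamental form of~$\bX$. Identify $T/\bkk e$ with $\fg_{-1} \oplus \fg_{-2}$ by means of $\xi \mapsto [\xi,e]$, and write $\xi = v + zf$ with $v \in \fg_{-1}$, $z \in \bkk$. The arc $\exp(s \ad \xi)e$ gives
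\begin{equation*}
\II(\xi) = \tfrac12[\xi,[\xi,e]] = -z^2f - zv + \tfrac12[v,[v,e]]
\in \fg_{-2} \oplus \fg_{-1} \oplus P.
\end{equation*}
By the end of the proof of Lemma~\ref{lemma:chart}, with $e$ and~$f$ exchanged, the last component is a nonzero multiple of~$\Hess(v)$. Denote its coordinates by $\eta_1,\eta_2,\eta_3$.

The space $T_xX \cap \{z = 0\}$ has dimension at least~$3$ and is mapped into~$P$, so $P$ has the stated property. Conversely, suppose that $\dim(D) = 3$ and that $\II(D)$ spans a space of dimension at most~$3$. Equivalently, the coordinates of~$\II$ span a space of quadrics on~$D$ of dimension at most~$3$.

If $z\vert_D \ne 0$, the coordinates of $z^2f$ and~$zv$ already span the $3$-dimensional space~$z \cdot D^\vee$. Then all $\eta_i$ vanish on $D \cap \{z = 0\}$, so the twisted cubic contains a line, which is false. Hence $D \subset \fg_{-1}$. A twisted cubic lies on no reducible quadric, so the $\eta_i$ remain linearly independent on~$D$. Thus $\II(D)$ spans~$P$.
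\end{proof}

\subsection{Rationality}

\begin{theorem}
\label{theorem:7-8-10}
Every Mukai variety over~$\kk$ of genus $7$, $8$, or~$10$ and dimension at least~$4$ which has a $\kk$-point is $\kk$-rational.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:pencil} and induction on the dimension, for all fields of characteristic zero at once, we may assume that $n = 4$. By Theorem~\ref{theorem:projection} the variety~$X$ is $\kk$-birational to $Y \subset \PP^{g-3}$. Since $\dim(Y) = 4 = \dim(A)$, the variety $Y_\bkk$ is the closure of the image of~$A$ under the map in the last column of~\eqref{eq:table}.

If $g = 7$, then $Y = \PP^4$. If $g = 8$, then $Y$ is a quadric, and Lemma~\ref{lemma:point} applies. If $g = 10$, the projection $Y \dashrightarrow \PP(N/P) = \PP^4$ is defined over~$\kk$ by Lemma~\ref{lemma:plane}. It is birational, because it sends $(1 : y : \Hess(y))$ to $(1 : y)$.
\end{proof}

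\section{Rationality and unirationality in genus 9}

\subsection{The image of the projection}

We keep the notation of~\S\ref{subsection:statement}.

\begin{proposition}
\label{proposition:image-9}
If $g = 9$ and $n \in \{4,5\}$, then $Y \subset \PP^6$ is a complete intersection of $6 - n$ quadrics defined over~$\kk$. Every nonzero quadratic form vanishing on~$Y_\bkk$ has rank at least~$5$.
\end{proposition}

\begin{proof}
The space of quadrics through~$Y_\bkk$ is defined over~$\kk$, so we may assume that $\kk = \bkk$.

A quadratic form of rank at most~$4$ can be written as $\ell_1\ell_2 - \ell_3\ell_4$ with $\ell_i \in N^\vee \subset \Lambda^\vee$. If it vanishes on~$Y$, then $\ell_1\ell_2 = \ell_3\ell_4$ on~$X$. If some $\ell_i$ is zero, then each product has a zero factor. Otherwise all the $\ell_i$ cut out prime divisors on~$X$ by Lemma~\ref{lemma:prime}. So, after exchanging $\ell_3$ and~$\ell_4$ if necessary, $\ell_3 = \lambda\ell_1$ and then $\ell_2 = \lambda\ell_4$ for a scalar~$\lambda$. In both cases the form is zero. This proves the claim about ranks.

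The linear equations of $\Lambda \subset W$ vanish at~$e$, so they do not involve the last coordinate in~\eqref{eq:chart-9}. Their compositions with~$\varphi$ are therefore $6-n$ polynomials of degree at most~$2$ in~$y$, linearly independent because $\bX$ spans~$\PP(W)$. Homogenizing, we get $6-n$ independent quadrics~$Q_i$ containing~$Y$. Also $\dim(Y) = n$ by Theorem~\ref{theorem:projection}.

For $n = 5$ the quadric $Q_1$ is irreducible, so it equals~$Y$. Let $n = 4$. The homogeneous coordinate ring of a quadric of rank at least~$5$, such as~$Q_1$, is factorial~\cite[Exercise~II.6.5]{Hartshorne}. The element $Q_2$ of this ring is irreducible, since no form $Q_2 - \lambda Q_1$ has rank at most~$2$. Hence the scheme $\{Q_1 = Q_2 = 0\}$ is integral of dimension~$4$, and it equals~$Y$.
\end{proof}

\subsection{Intersections of two quadrics}

\begin{lemma}
\label{lemma:two-quadrics}
Let $X$ be a smooth variety with a $\kk$-point, birational over~$\kk$ to a geometrically integral complete intersection $Y = \{Q_1 = Q_2 = 0\} \subset \PP^6$. If all quadrics of the pencil have rank at least~$5$, then $X$ is $\kk$-unirational.
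\end{lemma}

\begin{proof}
Choose coordinates $z_0,\dots,z_6$ in which the point provided by Lemma~\ref{lemma:point} is $(1:0:\dots:0)$. Then
\begin{equation*}
Q_i = z_0\,l_i + q_i,
\end{equation*}
where $l_i$ and $q_i$ are forms in $z_1,\dots,z_6$ and, say, $l_1 \ne 0$. The complete intersection~$Y$ lies in no hyperplane, so $Y \cap \{l_1 \ne 0\}$ is dense in~$Y$. Eliminating $z_0 = -q_1/l_1$ identifies this open subset with
\begin{equation*}
U = \{\, l_1 \ne 0,\ q_2 = (l_2/l_1)\,q_1 \,\} \subset \PP^5.
\end{equation*}
If $l_2/l_1$ is constant, $U$ is open in a quadric of rank at least~$5$, and $X$ is $\kk$-rational by Lemma~\ref{lemma:point}. Otherwise the generic fiber of $l_2/l_1 \colon U \to \mathbb{A}^1$ is the complement of a hyperplane section in the quadric
\begin{equation*}
F = \{\, l_2 - s\,l_1 = q_2 - s\,q_1 = 0 \,\} \subset \PP^5_{\kk(s)}.
\end{equation*}
Its equation is the restriction of $Q_2 - sQ_1$ to a hyperplane, so it has rank at least~$3$. Thus $F$ is geometrically integral, with function field~$\kk(X)$.

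Let $L = \{l_1 = l_2 = 0\} \cong \PP^3_\kk$. The restrictions of $q_1$ and~$q_2$ to~$L$ are linearly independent, since a quadric in~$\PP^6$ containing a linear subspace of codimension~$2$ has rank at most~$4$. Hence $s \mapsto q_2/q_1$ embeds $\kk(s)$ into $K := \kk(L)$, and the generic point of~$L$ becomes a $K$-point of~$F$. It is a smooth point, because there the differential of the form $q_2 - sq_1$ along~$L$ equals
\begin{equation*}
dq_2 - (q_2/q_1)\,dq_1 = q_1\, d(q_2/q_1) \ne 0.
\end{equation*}
So $F_K$ is $K$-rational. Its function field is purely transcendental over~$\kk$ and contains~$\kk(X)$, which means that $X$ is $\kk$-unirational.
\end{proof}

\begin{theorem}
\label{theorem:9}
A Mukai variety over~$\kk$ of genus~$9$ and dimension~$n$ which has a $\kk$-point is $\kk$-unirational for $n = 4$ and $\kk$-rational for $n \ge 5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:projection} the variety is $\kk$-birational to $Y \subset \PP^6$. For $n = 6$ we have $Y = \PP^6$. For $n = 5$ combine Proposition~\ref{proposition:image-9} with Lemma~\ref{lemma:point}, and for $n = 4$ combine it with Lemma~\ref{lemma:two-quadrics}.
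\end{proof}

Together, Theorems~\ref{theorem:7-8-10} and~\ref{theorem:9} prove Theorem~\ref{theorem:main}.

\end{document}
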